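# A short proof that the theorem of iterates forces ellipticity in Denjoy–Carleman classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fürdös and Schindl proved that, for a strongly non-quasianalytic weight sequence $M$, every non-elliptic operator with analytic coefficients has a Beurling $M$-vector that is not a Roumieu $M$-function. We give a short proof using only Cauchy's inequalities and one explicit series of Gaussians. It needs only $M_m^{1/m}/m\to\infty$, so it also covers quasianalytic classes.

## 1. Introduction

A *weight sequence* is a sequence $M_0=1$, $M_m=\mu_1\cdots\mu_m$, where $1\le\mu_1\le\mu_2\le\cdots$ and $\mu_m\to\infty$. Let $\Omega\subseteq\mathbb R^n$ be open, and let
$$P=\sum_{|\alpha|\le d}a_\alpha(x)\partial^\alpha$$
be an operator of order $d\ge1$ on $\Omega$. A pair $(x_0,\xi_0)\in\Omega\times S^{n-1}$ is *characteristic* if $\sum_{|\alpha|=d}a_\alpha(x_0)\xi_0^\alpha=0$. The operator is *non-elliptic* if such a pair exists.

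For compact $K\subset\Omega$, consider the two families of estimates
$$\sup_K|\partial^\alpha u|\le Ch^{|\alpha|}M_{|\alpha|}\quad(\alpha\in\mathbb N_0^n),
\qquad\quad
\|P^ku\|_{L^2(K)}\le Ch^kM_{dk}\quad(k\in\mathbb N_0).$$
The Roumieu class $\mathcal E^{\{M\}}(\Omega)$ is defined by requiring the first family for every $K$, with some $C,h>0$. The Beurling class $\mathcal E^{(M)}(\Omega)$ is defined by requiring it for every $K$ and every $h>0$, with some $C$. In the same way, the second family defines the spaces of *vectors* $\mathcal E^{\{M\}}(\Omega;P)$ and $\mathcal E^{(M)}(\Omega;P)$.

### Known results

Let $P$ have analytic coefficients. If $P$ is elliptic, its analytic vectors are analytic (Kotake–Narasimhan [KN], Komatsu [K]). Métivier [M] proved that if $P$ is non-elliptic and $M_m=m!^s$ with $s>1$, then $\mathcal E^{\{M\}}(\Omega;P)\ne\mathcal E^{\{M\}}(\Omega)$. Fürdös and Schindl [FS1] proved the same for $M_m=q^{m^2}$, $q>1$. The best previous result I know is their later theorem.

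**Theorem** ([FS2, Theorem 2.3]). *Let $P$ be non-elliptic with analytic coefficients in $\Omega$. Let $M$ be strongly non-quasianalytic, that is, for some $A$,*
$$\sum_{l\ge j}\frac1{\mu_l}\le A\,\frac j{\mu_j}\qquad(j\ge1).\tag{S}$$
*Then there is a smooth function in $\mathcal E^{(M)}(\Omega;P)\setminus\mathcal E^{\{M\}}(\Omega)$.*

Their proof, the only one I know, adapts Métivier's. It uses ultradifferentiable cut-off functions and an induction over all derivatives of the iterated amplitudes. It also needs the existence of optimal flat holomorphic functions in sectors, estimates for their moments, and separate arguments for finite and infinite Thilliez index $\gamma(M)$.

### What is new

We use none of these tools, and we replace (S) by
$$M_m^{1/m}/m\longrightarrow\infty.\tag{A}$$

**Theorem 1.** *Let $M$ be a weight sequence satisfying* (A), *and let $(x_0,\xi_0)\in\mathbb R^n\times S^{n-1}$. There is $u\in C^\infty(\mathbb R^n)$ with the following properties.*

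1. *$u$ is not of class $\mathcal E^{\{M\}}$ in any neighbourhood of $x_0$.*
2. *$u\in\mathcal E^{(M)}(\Omega;P)$ for every open $\Omega\ni x_0$ and every $P$ with analytic coefficients in $\Omega$ for which $(x_0,\xi_0)$ is characteristic.*

This contains the theorem of Fürdös and Schindl, because (S) implies (A). Indeed, (S) gives $\sum1/\mu_j<\infty$, so $j/\mu_j\to0$ by monotonicity. Taking geometric means gives $(m!/M_m)^{1/m}\to0$, and $m!\ge(m/e)^m$.

Theorem 1 also applies to sequences excluded by (S). An example is $m!\,(\log(e+m))^{\sigma m}$ with $\sigma>0$, which is quasianalytic when $\sigma\le1$.

Condition (A) cannot be relaxed to $\inf_m M_m^{1/m}/m>0$, since the conclusion is false for $M_m=m!$. By Baouendi–Métivier [BM], all analytic vectors of a hypoelliptic operator of principal type with analytic coefficients are analytic. The operator $\partial_1+ix_1^2\partial_2$ is a non-elliptic example.

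Section 2 is the whole proof of Theorem 1. Section 3, which is not needed for it, recovers further properties obtained in [FS2] and treats non-analytic coefficients.

**Sources of the ideas.** Superposing wave packets that concentrate at a characteristic point is Métivier's idea. Our packets are the Gaussians familiar from the FBI transform [Sj]. The coefficients of our series are those of Bang's classical example [B]; see also [T]. Cauchy estimates on nested domains are a standard device from proofs of the Cauchy–Kovalevskaya theorem. The new step is the estimate in Lemma 2, which lets these ingredients work together.

## 2. Proof of Theorem 1

Translations and orthogonal changes of coordinates preserve all the classes involved. We may therefore assume that $x_0=0$ and $\xi_0=(1,0,\dots,0)$. The hypothesis on $P$ then says:

> the coefficient $a$ of $\partial_1^d$ in $P$ satisfies $a(0)=0$.

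For $t>0$ define the entire function
$$g_t(z)=e^{t\varphi(z)},\qquad \varphi(z)=iz_1-(z_1^2+\dots+z_n^2).$$
Below, $|\cdot|$ is the Euclidean norm, $K\subset\Omega$ is compact, and $C$ denotes constants that depend only on $P$ and $K$.

### 2.1. On a Gaussian, $P$ acts as if it had order $d-\frac12$

**Lemma 2.** *For all $t>0$ and all integers $k\ge1$,*
$$\sup_K|P^kg_t|\le C^k\,k^{k/2}\,(t+k)^{(d-1/2)k}.$$

*Proof.* Choose $0<\rho\le1$ such that, for every $x\in K$, the coefficients extend holomorphically to the polydisc of radius $2\rho$ about $x$, with a bound independent of $x$. Fix $x\in K$ and put
$$s=t+k,\qquad r=\sqrt{k/s},\qquad\text{so that}\quad r\le1\le rs.$$
For $0\le l\le k$, let $\Delta_l\subset\mathbb C^n$ be the closed polydisc with centre $x$ and radii
$$\frac{l\rho}{s},\ \frac{l\rho}{rs},\ \dots,\ \frac{l\rho}{rs}.\tag{1}$$
Thus $\Delta_0=\{x\}$, and $\Delta_k$ has radii $\rho r^2,\rho r,\dots,\rho r$. Since $a(0)=0$, we have $|a(x)|\le C|x|$. Hence
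$$|a_\alpha|\le C\quad\text{and}\quad|a|\le C(|x|+r)\qquad\text{on }\Delta_k.\tag{2}$$

Let $f$ be holomorphic near $\Delta_l$, where $1\le l\le k$. For $|\alpha|\le d$, Cauchy's inequalities give
$$\sup_{\Delta_{l-1}}|\partial^\alpha f|
\le\alpha!\,\rho^{-|\alpha|}s^{\alpha_1}(rs)^{|\alpha|-\alpha_1}\sup_{\Delta_l}|f|
\le C\,r^{d-\alpha_1}s^d\sup_{\Delta_l}|f|.$$
So every term of $P$ gains a factor $r$, except $a\,\partial_1^d$, which gains $|x|+r$ by (2). Therefore
$$\sup_{\Delta_{l-1}}|Pf|\le C(|x|+r)s^d\sup_{\Delta_l}|f|.$$
Applying this $k$ times gives
$$|P^kg_t(x)|\le C^ks^{dk}(|x|+r)^k\sup_{\Delta_k}|g_t|.\tag{3}$$

It remains to bound the last two factors. For $w\in\mathbb C^n$,
$$\operatorname{Re}\varphi(x+w)\le|w_1|-|x|^2+2|x||w|+|w|^2\le|w_1|+3|w|^2-\tfrac12|x|^2.$$
If $x+w\in\Delta_k$, then $|w_1|\le k/s$ and $|w|^2\le nk/s$. Since $t\le s$, we get
$$\sup_{\Delta_k}|g_t|\le e^{(3n+1)k-t|x|^2/2}.\tag{4}$$
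Next, $1+y\le e^y\le e^{(1+y^2)/2}$. Taking $y=|x|/r$ and using $k/r^2=t+k$, we get
$$(|x|+r)^k\le r^k\,e^{k/2+(t+k)|x|^2/2}.\tag{5}$$
In the product of (4) and (5), the terms $\pm t|x|^2/2$ cancel. Since $|x|$ is bounded on $K$, (3) gives $|P^kg_t(x)|\le(Crs^d)^k$, which is the assertion. ∎

### 2.2. The function $u$

For $m\ge1$ put
$$q_m=\inf_{l\ge m}\frac{M_l^{1/l}}{l},\qquad \lambda_m=\log(e+q_m),\qquad t_m=\lambda_m\mu_m,\qquad N_m=t_1\cdots t_m,$$
and let $N_0=1$. By (A), the sequences $q_m,\lambda_m,t_m$ are positive, nondecreasing and unbounded. Moreover $\lambda_m,t_m\ge1$, and
$$m^m\le q_m^{-m}M_m,\qquad M_m\le N_m\le\lambda_m^mM_m.\tag{6}$$
Let $c_j=N_j/t_j^{\,j}$. Because $(t_j)$ is nondecreasing,
$$c_jt_j^m=N_jt_j^{m-j}\le N_m\qquad(j\ge1,\ m\ge0),\tag{7}$$
with equality for $m=j$. The case $m=0$ gives $c_j\le1$. Define
$$\boxed{\,u(x)=\sum_{j=1}^\infty2^{-j}c_j\,e^{t_j(ix_1-|x|^2)}=\sum_{j=1}^\infty2^{-j}c_j\,g_{t_j}(x).\,}$$
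On bounded subsets of $\mathbb R^n$ we have $\partial^\alpha g_t=O(t^{|\alpha|})$ for $t\ge1$ and each fixed $\alpha$. By (7), the series and all its termwise derivatives converge locally uniformly. So $u\in C^\infty(\mathbb R^n)$.

### 2.3. $u$ is not of class $\mathcal E^{\{M\}}$ near $0$

We have $g_t(-iy,0,\dots,0)=e^{ty}e^{ty^2}$. Each Taylor coefficient of this function of $y$ is at least the corresponding coefficient of $e^{ty}$. Thus $(-i\partial_1)^mg_t(0)\ge t^m$.

In particular, all terms of the series for $(-i\partial_1)^mu(0)$ are positive. Keeping only the term $j=m$ gives
$$|\partial_1^mu(0)|\ge2^{-m}N_m=2^{-m}\lambda_1\cdots\lambda_m\,M_m\qquad(m\ge1).\tag{8}$$
Since $\lambda_m\to\infty$, the right side is not $O(h^mM_m)$ for any $h$. This proves assertion 1.

### 2.4. $u$ is a Beurling vector

Put $m=dk$ and $\delta=1/(2d)$. Since $k\le m$, Lemma 2 gives
$$\sup_K|P^kg_t|\le C^m\,m^{\delta m}(t+m)^{(1-\delta)m}.\tag{9}$$
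Let $m$ be so large that $q_m\ge1$. Then $m^m\le N_m$ by (6). Together with (7) and $c_j\le1$, this gives
$$c_j(t_j+m)^m\le2^m\max(c_jt_j^m,\,m^m)\le2^mN_m.\tag{10}$$
Also $c_j\le c_j^{1-\delta}$, so $c_j(t_j+m)^{(1-\delta)m}\le(2^mN_m)^{1-\delta}$. Summing over $j$ and then using (6), we obtain
$$\sup_K|P^ku|\le C^m\,m^{\delta m}N_m^{1-\delta}\le\left(\frac{C\log(e+q_m)}{q_m^{\delta}}\right)^{m}M_m.\tag{11}$$
The quantity in parentheses tends to $0$. So for every $h>0$ we have $\sup_K|P^ku|\le h^kM_{dk}$ for all large $k$. The finitely many remaining $k$, and the passage to the $L^2(K)$ norm, affect only the constant. This proves assertion 2, and with it Theorem 1. ∎

## 3. Complements

### 3.1. Characterization of ellipticity

Suppose that $M$ satisfies (A) and $\sup_m\mu_m^{1/m}<\infty$. For elliptic $P$ with analytic coefficients, it is known that the vectors of class $M$ are exactly the functions of class $M$. The Roumieu case is in [BCM] and the Beurling case is in [FS1]; see also [FS2, §2]. Theorem 1 supplies the converse with no further hypothesis on $M$.

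**Corollary 3.** *For such $M$, and for $P$ with analytic coefficients in $\Omega$, the following are equivalent:*

- *$P$ is elliptic;*
- $\mathcal E^{\{M\}}(\Omega;P)=\mathcal E^{\{M\}}(\Omega)$;
- $\mathcal E^{(M)}(\Omega;P)=\mathcal E^{(M)}(\Omega)$.

This removes strong non-quasianalyticity from [FS2, Corollary 2.5].

### 3.2. Further properties of $u$

**It is a Roumieu vector for a smaller sequence.** Put $\widetilde M_m=m!^{\delta}N_m^{1-\delta}$. This is a weight sequence, and $(\widetilde M_m/M_m)^{1/m}\to0$ by (6). The first inequality in (11) shows that $u\in\mathcal E^{\{\widetilde M\}}(\Omega;P)$. This is the refinement noted in [FS2, Remark 2.4].

**Its exact class is $\mathcal E^{\{N\}}$.** Let $|\alpha|=m\ge1$. Estimate (4) does not involve $P$, so we may use it with $k=m$ and $\rho=1$. It gives $|g_t|\le e^{(3n+1)m}$ on the polydisc of radius $m/(t+m)$ about any real point. Cauchy's inequalities then give
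$$|\partial^\alpha g_t|\le e^{(3n+1)m}(t+m)^m\qquad\text{on }\mathbb R^n.$$
Since (10) holds for all large $m$, it follows that $u\in\mathcal E^{\{N\}}(\mathbb R^n)$. By (8), $u$ lies in no smaller Roumieu class. So $u$ is an optimal function in the sense of [FS2, §5], without the assumption of closure under derivation made there.

### 3.3. Non-analytic coefficients

Fürdös and Schindl also treat coefficients in $\mathcal E^{\{M^\theta\}}(\Omega)$ for suitable $\theta<1$ [FS2, Corollary 4.4 and Theorem 4.5]. These classes are contained in $\mathcal E^{(M)}(\Omega)$. Our argument extends to all of $\mathcal E^{(M)}(\Omega)$.

Put $b_m=(M_m/m!)^{1/m}$. We call $(b_m)$ *almost increasing* if there is $A'$ with $b_j\le A'b_m$ for all $j\le m$. This property follows from (S). Indeed, for $l\ge j$,
$$\frac l{\mu_l}\le\frac j{\mu_j}+\sum_{p=j+1}^l\frac1{\mu_p}\le(1+A)\frac j{\mu_j}.$$
Taking geometric means gives $\mu_l/l\ge b_j/(1+A)$ for all $l\ge j$. Hence, for $m\ge j$,
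$$b_m^m=b_j^j\prod_{l=j+1}^m\frac{\mu_l}{l}\ge\left(\frac{b_j}{1+A}\right)^m.$$

**Theorem 4.** *Let $M$ be a weight sequence satisfying* (A), *with $(b_m)$ almost increasing. If $P$ is non-elliptic with coefficients in $\mathcal E^{(M)}(\Omega)$, then there is a smooth function in $\mathcal E^{(M)}(\Omega;P)\setminus\mathcal E^{\{M\}}(\Omega)$.*

*Proof.* Choose coordinates as in Section 2.

*Step 1: a bound for the coefficients.* Let $K_1\subset K_2\subset\cdots$ be compact subsets of $\Omega$ whose interiors cover $\Omega$. Put
$$\kappa_{\nu,m}=\max\Bigl\{\bigl|\partial^\beta a_\alpha(x)/\beta!\bigr|^{1/|\beta|}:\ x\in K_\nu,\ |\alpha|\le d,\ 1\le|\beta|\le m\Bigr\}.$$
Fix $\nu$. The Beurling estimates and $|\beta|!\le n^{|\beta|}\beta!$ show that the terms with $|\beta|=j$ are uniformly $o(b_j)$. Since $(b_m)$ is almost increasing and tends to infinity, $\kappa_{\nu,m}=o(b_m)$.

Choose $\varepsilon_\nu>0$ with $\varepsilon_\nu\kappa_{\nu,m}\le2^{-\nu}b_m$ for all $m$, and set $\kappa_m=1+\sum_\nu\varepsilon_\nu\kappa_{\nu,m}$. By dominated convergence, $\kappa_m=o(b_m)$. For each compact $K\subset\Omega$ there is $B\ge1$, independent of $m$, such that
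$$|\partial^\beta a_\alpha(x)|\le\beta!\,(B\kappa_m)^{|\beta|}\qquad(x\in K,\ 1\le|\beta|\le m).\tag{12}$$

*Step 2: the Gaussian estimate.* Fix $x\in K$, $t>0$ and $k\ge1$, and let $m=dk$. The value $P^kg_t(x)$ involves only derivatives of the coefficients at $x$ of order at most $m$. We may therefore replace each coefficient by its Taylor polynomial of degree $m$ at $x$.

Define $\Delta_l$ by (1), now with
$$\rho=\frac1{2B},\qquad s=t+k\kappa_m,\qquad r=\sqrt{k\kappa_m/s}.$$
Again $r\le1\le rs$. The radii of $\Delta_k$ are $\rho r^2/\kappa_m,\ \rho r/\kappa_m,\dots,\rho r/\kappa_m$. We check the three estimates in the proof of Lemma 2.

- By (12), on $\Delta_k$ each Taylor polynomial differs from its value at $x$ by at most $\sum_{\beta\ne0}(r/2)^{|\beta|}\le2^nr$. So (2) holds, and hence so does (3).
- If $x+w\in\Delta_k$, we still have $|w_1|\le k/s$ and $|w|^2\le nk/s$. So (4) holds.
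- We have $k/r^2=s/\kappa_m\le t+k$. So (5) holds.

Thus $|P^kg_t(x)|\le(Crs^d)^k$ as before. In place of (9) we obtain
$$\sup_K|P^kg_t|\le C^m(m\kappa_m)^{\delta m}(t+m\kappa_m)^{(1-\delta)m}.$$

*Step 3: summation.* Define $u$ as in §2.2, but starting from
$$q_m=\inf_{l\ge m}\frac{M_l^{1/l}}{l\kappa_l}.$$
This tends to infinity because $\kappa_m=o(b_m)$. Smoothness and the lower bound (8) are unchanged.

We now have $(m\kappa_m)^m\le q_m^{-m}M_m$. As in (10), this gives $c_j(t_j+m\kappa_m)^m\le2^mN_m$ for large $m$. Summing as in §2.4,
$$\sup_K|P^ku|\le C^m(m\kappa_m)^{\delta m}N_m^{1-\delta}\le\left(\frac{C\log(e+q_m)}{q_m^\delta}\right)^mM_m$$
for large $m=dk$. Hence $u\in\mathcal E^{(M)}(\Omega;P)$. ∎
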